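\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\title[The growth of right Lie-modules]{The growth of right Lie-modules and the homology of free Lie algebras with adjoint tensor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie operad; PROP; Lie algebra homology; outer functors; bead representations}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\ass}{\mathfrak{Ass}}
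\newcommand{\cat}{\mathsf{Cat}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\schur}{\mathbf{S}}
\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\newcommand{\ext}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
The aim of this paper is to determine the size of the homology of a free Lie algebra with coefficients in a fixed Schur functor of the adjoint representation, in characteristic zero. These groups make up the homology of a relative Koszul dual of the category of finite sets, and they give the composition factors of Turchin and Willwacher's bead representations.

The general result is a growth theorem for finitely generated right modules over the Lie operad. The dimension in arity $m$ is either asymptotic to a positive multiple of $(m-1)!(\log m)^{k-1}$, for an integer $k\geq 1$, or smaller than $(m-1)!$ by a power of $m$. The integer and the constant are computed by morphisms to explicit modules. No noetherian property is used.

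This is applied to give, for every partition $\mu$, an asymptotic formula for the multilinear part of $H_0(L;\schur_\mu L)$, where $L$ is free on $m$ generators. The formula is a reciprocity: the behaviour of $H_0$ as $m\to\infty$ is governed by $H_1$ in weights at most $|\mu|$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the homology of one of the two DG categories that Powell \cite{P_rel} associates, by relative nonhomogeneous Koszul duality, to the linearization of the category $\mathbf{FA}$ of finite sets and all maps. We work over a field $\kk$ of characteristic zero. Up to desuspension and passage to the opposite, this DG category is the Chevalley--Eilenberg complex of the operad $\lie$ with coefficients in its PROP $\cat\lie$. Its homology is therefore given by
\[
\HH_i(m,n):=\text{the multilinear part of } H_i(L;L^{\otimes n}),
\]
where $L$ is the free Lie algebra on $m$ generators. This vanishes for $i>1$. For a partition $\mu$ of $n$, let $h_i(m,\mu)$ be the multiplicity in $\HH_i(m,n)$ of the simple $\sym_n$-module $S^\mu$.

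These numbers have several interpretations. The $\kk$-linear category $\HH_0$ models outer functors on free groups \cite{P_outer,P_fund}, and the $h_0(m,\mu)$ are the composition multiplicities of its standard projective modules. The $h_i(m,\mu)$ also count composition factors in the compactly supported cohomology of the configuration space of $m$ points on a wedge of circles \cite{GH}, which is computed by cobar constructions of $\mathbf{FA}$-modules \cite{CW}. Calculating the groups $\HH_i(m,n)$ amounts to finding the composition factors of the bead representations, an open problem going back to Turchin and Willwacher \cite[\S 2.5]{TW}.

Write $\st{m}{k}$ for the unsigned Stirling number of the first kind, so that, for fixed $k\geq1$,
\[
\st{m}{k}\sim (m-1)!\,\frac{(\log m)^{k-1}}{(k-1)!}.
\]
Gadish and Hainaut \cite{GH} calculated the groups when $\mu$ is a row or a column, and for all $\mu$ when $m\leq 10$. Powell \cite{P_two} treated $m\leq n+2$, and further families of composition factors are given in \cite{PV,P_baby}. In general one has the Euler characteristic
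\begin{equation}\label{eqn:euler}
h_0(m,\mu)-h_1(m,\mu)=\dim S^\mu\cdot\Big(\st{m-1}{n-1}-\st{m-1}{n}\Big).
\end{equation}
For fixed $\mu$ and large $m$ this is negative, so it gives no lower bound for $h_0(m,\mu)$. This is the range that we consider.

Our starting point is a question about modules. Finitely generated $\mathbf{FI}$-modules have polynomial growth \cite{CEF}, and finitely generated right modules over the commutative operad have rational Hilbert series \cite{SS}. We establish a counterpart for the Koszul dual operad $\lie$. Let $\LL^k$ be the right $\lie$-module with Schur functor $V\mapsto L(V)^{\otimes k}$, let $I$ be that with Schur functor $V\mapsto V$, and let $E_w$ be the finite-dimensional module dual to $\cat\lie(w,-)$. The convolution product is denoted $\odot$.

\begin{THM}\label{THM:growth}
(Theorem \ref{thm:growth}.) Let $M$ be a non-zero finitely generated right $\lie$-module. Let $k$ be the largest integer for which there is a non-zero morphism $M\to I^{\odot j}\odot\LL^k$ for some $j\geq0$.
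\begin{enumerate}
\item If $k=0$, then $\dim M(m)=O\big((m-1)!\,m^{-\epsilon}\big)$ for some $\epsilon>0$.
\item If $k\geq1$, then $\dim M(m)\sim\gamma\st{m}{k}$, where
\[
\gamma=\sum_{w\geq0}\frac{\dim\Hom(M,E_w\odot\LL^k)}{w!}
\]
is finite and positive.
\end{enumerate}
\end{THM}

The proofs for $\mathbf{FI}$ and for the commutative operad rest on noetherianity. That is not available here, since it would solve the finite basis problem for Lie algebras in characteristic zero, which is open \cite[Problem 8.9]{Dr}. The closest earlier result concerns the proper quotients of $\LL^1$, that is, proper varieties of Lie algebras. For these, Grishkov \cite{Gr} and Razmyslov \cite{Ra} proved a bound much stronger than (1). Quotients of $\LL^n$ behave differently for $n>1$, and every $k\leq n$ occurs.

The application to Lie algebra homology is the following, in which $W$ is a vector space of large dimension and $\schur_\nu$ is the Schur functor.

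\begin{THM}\label{THM:homology}
(Theorem \ref{thm:homology} and Proposition \ref{prop:bounds}.) Let $\mu$ be a partition of $n\geq3$. Let $\kappa(\mu)$ be the largest $k$ such that $H_1(L(W);L(W)^{\otimes k})$ contains $\schur_\nu W$ for some $\nu\subseteq\mu$. Then
\[
h_0(m,\mu)\sim\gamma(\mu)\st{m-1}{\kappa(\mu)}\sim\frac{\gamma(\mu)}{(\kappa(\mu)-1)!}\,(m-2)!\,(\log m)^{\kappa(\mu)-1},
\]
where $\gamma(\mu)>0$ is the sum of the convergent series (\ref{eqn:gamma_mu}). Moreover,
\[
\mu_1+\mu_3+\mu_5+\cdots-1\ \leq\ \kappa(\mu)\ \leq\ n-1.
\]
\end{THM}

Thus the order of growth of each infinite sequence $h_0(-,\mu)$ is found by a finite calculation in weights at most $n$. For instance, the tables of \cite{GH} determine it whenever $n\leq10$. Using the calculation of \cite{P_two}, one obtains the first two terms for the whole of $\HH_0$:

\begin{COR}
(Corollary \ref{cor:two_terms}.) For fixed $n\geq4$, as $m\to\infty$,
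\[
\dim\HH_0(m,n)=\st{m-1}{n-1}+\Big(\binom n2+1+o(1)\Big)\st{m-1}{n-2}.
\]
\end{COR}

The first term is the dimension of the $\sym_n$-invariant part. Dually, almost all invariant $n$-linear forms on a free Lie algebra, in large multilinear weight, are symmetric.

These results are asymptotic. The exact values of $h_i(m,\mu)$ and the $\sym_m$-characters remain undetermined in general, and we do not have a closed formula for $\kappa(\mu)$.

The proof of Theorem \ref{THM:growth} does not analyse $M$ directly. Instead, it filters the projective \emph{left} module $P^m=\cat\lie(m,-)$, using that $M(m)=M\otimes_{\cat\lie}P^m$. The key fact is that any truncation of the dual of the associative operad is a subquotient of some $P^m$. Lazard elimination allows this subquotient to be extracted repeatedly, each time accounting for a fixed proportion of the lowest arity that remains. The outcome is a recursive inequality, which is solved by induction.

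\bigskip
{\bf Organization of the paper.} Part \ref{part:one} proves the growth theorem. Section \ref{sect:background} introduces the invariants that appear in it. Sections \ref{sect:marked} and \ref{sect:ass} provide the two algebraic ingredients, which are combined in Section \ref{sect:recursion}, and the proof is completed in Section \ref{sect:growth}. Part \ref{part:two} gives the application to Lie algebra homology.

\part{The general theory}\label{part:one}

\section{Background on $\cat\lie$-modules}\label{sect:background}

This section fixes notation and introduces the level of a right module.

\subsection{Generalities}

Write $\C$ for $\cat\lie$ and $\n$ for $\{1,\ldots,n\}$. For a finite set $S$, let $L(S)$ be the free Lie algebra on $S$ and $U(S)$ its enveloping algebra. Then $\C(S,\n)$ is the part of $L(S)^{\otimes n}$ that is multilinear in $S$; it has dimension $n!\st{|S|}{n}$. We refer to the elements of $S$ as \emph{letters} and to the tensor factors as \emph{slots}.

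A left $\C$-module is a symmetric sequence with operations that bracket two slots. These satisfy antisymmetry and the Jacobi identity, and brackets of disjoint pairs of slots commute. A right $\C$-module is the same thing as a right $\lie$-module; its operations substitute Lie elements for letters. All modules are assumed finite-dimensional in each arity. Linear duality $(-)^\sharp$ exchanges left and right modules, and
\[
(M\otimes_\C X)^\sharp\cong\Hom(M,X^\sharp).
\]

The convolution product $(X\odot Y)(S)=\bigoplus_{S=S'\amalg S''}X(S')\otimes Y(S'')$ is defined on both categories and is compatible with duality. For left modules, the bracket of a slot of $X$ with a slot of $Y$ is zero. For right modules, $\odot$ corresponds to the tensor product of Schur functors.

\begin{nota}
Denote by
\begin{enumerate}
\item $P^S$ the left module $\C(S,-)$, written $P^m$ if $|S|=m$, so that $M\otimes_\C P^m=M(m)$;
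\item $\LL^n$ the right module $\C(-,\n)$, so that $\LL^n=\LL^{\odot n}$ for $\LL:=\LL^1$, and $\LL^n\otimes_\C X=X(n)$;
\item $I$ the (left or right) module $\kk$ concentrated in arity one;
\item $E_w$ the right module $(P^w)^\sharp$, which vanishes in arities greater than $w$;
\item $X_{\leq n}$ the submodule of a left module $X$ formed by the arities at most $n$.
\end{enumerate}
\end{nota}

A right module is \emph{$n$-presented} if it is the cokernel of a morphism between finite sums of modules $\LL^i$ with $i\leq n$. In this case $M\otimes_\C X\cong M\otimes_\C X_{\leq n}$.

\subsection{The level}

We use the following division functors, which are modelled on those of Lannes \cite{La}.

\begin{defn}
For a right module $M$ and a left module $Y$, let $M^Y$ be the right module
\[
M^Y(w):=M\otimes_\C(Y\odot P^w).
\]
For $k\geq0$, set $M^{[k]}:=M^{Y}$ with $Y=(\LL^k)^\sharp$. We say that $M$ has \emph{level at most $k$} if $M^{[k+1]}=0$, and we write
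\[
\gamma_k(M):=\sum_{w\geq0}\frac{\dim M^{[k]}(w)}{w!}\in[0,\infty].
\]
\end{defn}

The functor $M\mapsto M^Y$ preserves colimits. By duality, $M^{[k]}(w)^\sharp\cong\Hom(M,E_w\odot\LL^k)$.

\begin{lem}\label{lem:division}
\
\begin{enumerate}
\item One has $M^Y\otimes_\C X\cong M\otimes_\C(Y\odot X)$. Hence $(M^Y)^{Y'}\cong M^{Y\odot Y'}\cong(M^{Y'})^Y$ and $(M^{[i]})^{[k]}\cong M^{[i+k]}$.
\item If $M$ is finitely generated (respectively $n$-presented), so is $M^Y$. If $M$ is $n$-presented and $Y(0)=0$, then $M^Y$ is $(n-1)$-presented.
\item $M^{[k]}\neq0$ if and only if $\Hom(M,I^{\odot j}\odot\LL^k)\neq0$ for some $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), both sides preserve colimits in $X$ and they agree on the modules $P^w$. Statement (2) follows by right exactness from the isomorphism $(\LL^n)^Y\cong\bigoplus_{S\subseteq\n}Y(S)\otimes\LL^{n-|S|}$.

For (3), the $\Hom$ space is dual to $M^{[k]}\otimes_\C I^{\odot j}$. If $j$ is the lowest arity in which $M^{[k]}$ is non-zero, this tensor product is $M^{[k]}(j)$.
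\end{proof}

In particular, a module generated in arities at most $n$ has level at most $n$, and the level of $M^Y$ is at most that of $M$. The integer $k$ of Theorem \ref{THM:growth} is the level of $M$, and the constant is $\gamma_k(M)$.

Consider the non-unital associative operad $\ass$ as a right $\lie$-module, and set $J:=\ass^\sharp$.

\begin{lem}\label{lem:J}
If $M$ has level at most $k$, then $(M^J)^{[k]}=0$. If moreover $k\geq1$, then $(M^J)^{[k-1]}\cong M^{[k]}$.
\end{lem}

\begin{proof}
The Poincar\'e--Birkhoff--Witt symmetrization commutes with Lie substitutions, so $\ass\cong\bigoplus_{i\geq1}(\LL^i)^{\sym_i}$ as right modules. Thus $M^J$ is the direct sum of $M^{[1]}$ and of direct summands of the $M^{[i]}$, $i\geq2$. Apply Lemma \ref{lem:division} (1).
\end{proof}

\section{Marked modules}\label{sect:marked}

The aim of this section is to put Lazard elimination into a form that can be applied to subquotients of the modules $P^S$. We write $\rise{x}{t}=x(x+1)\cdots(x+t-1)$ and recall the Vandermonde identity
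\begin{equation}\label{eqn:vandermonde}
\rise{(x+y)}{t}=\sum_q\binom tq\rise{x}{q}\,\rise{y}{t-q}.
\end{equation}

\begin{defn}
Let $B$ be a finite set. A \emph{$B$-marking} of a left module $X$ is a decomposition $X(S)=\bigoplus_{f:B\to S}X_f$, natural with respect to bijections, such that bracketing two slots sends $X_f$ to $X_{\pi f}$, where $\pi$ identifies the two slots.
\end{defn}

One says that, on $X_f$, the mark $b$ lies in the slot $f(b)$. A $B$-marking restricts to a $B'$-marking for any $B'\subseteq B$. The module $P^S$ is $S$-marked, by recording the slot in which each letter lies.

For a finite set $A$, let $U[A]$ be the multilinear part of $U(A)$.

\begin{defn}
For a $B$-marked module $X$ and a finite set $A$, set
\[
X\ext{A}:=\bigoplus_{A=A_0\amalg\coprod_{b\in B}A_b}(X\odot P^{A_0})\otimes\bigotimes_{b\in B}U[A_b].
\]
Two slots of $X$, or two slots of $P^{A_0}$, are bracketed as before. Suppose that a slot of $P^{A_0}$ contains the Lie element $a$. On $X_f$, its bracket with the slot $i$ of $X$ removes the former slot and applies $\sum_{f(b)=i}\lambda_b(a)$, where $\lambda_b(a)$ is left multiplication by $a$ on the tensor factor indexed by $b$.

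We write $X\ext{r}$ if $|A|=r$, and add the subscript $B$ if the marking has to be specified.
\end{defn}

This defines a left module. Indeed, operators $\lambda_b$ with distinct subscripts commute, and $[\lambda_b(a),\lambda_b(a')]=\lambda_b([a,a'])$. This gives the Jacobi identity for two slots of $P^{A_0}$ and one of $X$, and the commutation of disjoint brackets. For two slots of $X$ and one of $P^{A_0}$, the Jacobi identity says that the marks in a bracket of two slots are the union of the marks in each.

\begin{lem}\label{lem:marked}
\
\begin{enumerate}
\item The functor $X\mapsto X\ext{A}$ is exact on $B$-marked modules.
\item If $Y$ carries no marks, then $(Y\odot X)\ext{A}\cong Y\odot X\ext{A}$.
\item There is an isomorphism $P^S\ext{A}_S\cong P^{S\amalg A}$.
\item For $B'\subseteq B$, the module $X\ext{r}_B$ has a finite filtration whose associated graded is the direct sum, over $0\leq s\leq r$, of $\binom rs\rise{(|B|-|B'|)}{r-s}$ copies of $X\ext{s}_{B'}$.
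\end{enumerate}
\end{lem}

\begin{proof}
The first two statements are immediate from the definition.

By Lazard elimination \cite[Theorem 0.6]{Re}, $L(S\amalg A)$ is the semidirect product of $L(A)$ and the free Lie algebra on the free $U(A)$-module generated by $S$. The action of $L(A)$ is by the derivations extending left multiplication. Taking multilinear parts of tensor powers gives (3).

For (4), filter by $\sum_{b\in B\setminus B'}|A_b|$, which no operation decreases. The operators $\lambda_b(a)$ with $b\notin B'$ vanish on the associated graded. It remains to count the ways of distributing $r-s$ given letters into $|B|-|B'|$ words; there are $\rise{(|B|-|B'|)}{r-s}$ of these.
\end{proof}

\begin{nota}
Let $Z$ be a set of cardinal $l\geq0$, and mark $I^{\odot l}$ by placing one element of $Z$ on each factor. Set $Q_l^r:=I^{\odot l}\ext{A}_Z$, where $|A|=r$.
\end{nota}

Since $I^{\odot l}=P^Z/P^Z_{\leq l-1}$, Lemma \ref{lem:marked} identifies $Q_l^r$ with the quotient of $P^{Z\amalg A}$ by the tensors in which two letters of $Z$ lie in the same slot. In particular:
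\begin{enumerate}
\item $Q_0^r=P^r$ and $Q_1^r=P^{r+1}$;
\item $Q_l^r$ vanishes in arities less than $l$, and in arity $l$ it consists of $\rise lr$ copies of $I^{\odot l}$;
\item $Q_l^r$ is marked by all of its $l+r$ letters.
\end{enumerate}
Using this last marking and Lemma \ref{lem:marked} once more, one has
\begin{equation}\label{eqn:transitive}
Q_l^{N+a}\cong Q_l^N\ext{a}.
\end{equation}

\section{Truncations of the dual of $\ass$}\label{sect:ass}

This section exhibits $J_{\leq n}$ as a subquotient of a projective module, compatibly with two marks.

Let $\Delta_i$ be the vector space with basis the increasing sequences $(t_1<\cdots<t_i)$ of rational numbers, so that $\Delta_0=\kk$. For $1\leq h\leq i$, let $d_h:\Delta_i\to\Delta_{i-1}$ delete $t_h$. The proof of the following adapts Moore's argument for filling horns in simplicial groups \cite[Theorem 17.1]{May}.

\begin{lem}\label{lem:simplex}
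There exist $c_i\in\Delta_i$, for $i\geq0$, such that $c_0=1$ and $d_hc_i=c_{i-1}$ for all $1\leq h\leq i$.
\end{lem}

\begin{proof}
Given $c_0,\ldots,c_{i-1}$, we construct $u_h\in\Delta_i$, for $0\leq h\leq i$, such that $d_gu_h=c_{i-1}$ for $1\leq g\leq h$. One can then take $c_i=u_i$.

Start with $u_0=0$. Given $u_{h-1}$, set $v=c_{i-1}-d_hu_{h-1}$. For $g<h$, the identity $d_gd_h=d_{h-1}d_g$ gives
\[
d_gv=c_{i-2}-d_{h-1}c_{i-1}=0.
\]
If $h<i$, form $v'$ from $v$ by inserting $t_h-\delta$ just before $t_h$ in each sequence, for one sufficiently small $\delta>0$. If $h=i$, form $v'$ by appending one sufficiently large rational number to each sequence. In both cases $d_hv'=v$. For $g<h$, the element $d_gv'$ is obtained from $d_gv=0$ by the corresponding insertion, hence is zero. Take $u_h=u_{h-1}+v'$.
\end{proof}

\begin{prop}\label{prop:T}
For each $n\geq1$, there exist an integer $N\geq2$, a quotient $T$ of $P^{N+1}$ marked by all the letters, two letters $y,z$, and a $\{y,z\}$-marked submodule $J'\subseteq T$ such that:
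\begin{enumerate}
\item $J'\cong J_{\leq n}$ as left modules, and $J'(1)=T(1)$ is one-dimensional;
\item in each arity $j\geq2$, $T/J'$ is a sum of copies of $I^{\odot j}$ in which $y$ and $z$ lie on different factors.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many rational numbers occur in $c_0,\ldots,c_{n-1}$. After an order-preserving relabelling, they belong to $\{1,\ldots,N\}$ for some $N\geq2$.

Let $\mathfrak n$ be the Lie algebra of strictly upper triangular matrices indexed by $\{0,\ldots,N+1\}$, with matrix units $e_{a,b}$. Send the $i$th letter to $e_{i-1,i}$, and let $T(j)\subseteq\mathfrak n^{\otimes j}$ be the image of $P^{N+1}(j)$. This is a free $\kk\sym_j$-module on the tensors
\[
e_{0,t_1}\otimes e_{t_1,t_2}\otimes\cdots\otimes e_{t_{j-1},N+1},\qquad 1\leq t_1<\cdots<t_{j-1}\leq N.
\]
We identify such a tensor with $(t_1,\ldots,t_{j-1})\in\Delta_{j-1}$. The $i$th letter lies in the slot containing $e_{a,b}$ with $a<i\leq b$, so $T$ is a marked quotient. On these tensors, the bracket of the slots $h$ and $h+1$ is $d_h$, and the bracket of non-adjacent slots is zero.

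By Lemma \ref{lem:simplex}, the subspaces $J'(j):=\kk\sym_j\cdot c_{j-1}$, for $1\leq j\leq n$, form a submodule. Let $y$ be the first letter and $z$ the last. In each displayed tensor, $y$ lies in the first slot and $z$ in the last. Hence $J'$ is $\{y,z\}$-marked and (2) holds.

Finally, define $T\to J$ by sending $a_1\otimes\cdots\otimes a_j$ to the linear form on $\ass(j)$ whose value on a word is the $(0,N+1)$-entry of that word evaluated on $a_1,\ldots,a_j$. This is a morphism of left modules. It sends each displayed tensor to the form dual to the word $x_1\cdots x_j$. The sum of the coefficients of $c_{j-1}$ is $1$, since the maps $d_h$ preserve this sum. Thus $J'(j)\to J(j)$ is an isomorphism for $1\leq j\leq n$.
\end{proof}

\section{The recursive inequality}\label{sect:recursion}

We now combine Sections \ref{sect:marked} and \ref{sect:ass}. Throughout this section, $n,l\geq1$ are fixed, $N$ is given by Proposition \ref{prop:T}, and $p:=1/\rise lN$.

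\begin{nota}
For a right module $M$ and $i\geq1$, let $f_i(M)$ be the function
\[
f_i(M)(r):=\frac{\dim(M\otimes_\C Q_i^r)}{\rise ir}.
\]
In particular, $f_1(M)(r)=\dim M(r+1)/r!$.

For $1\leq i\leq l+1$ and $r\geq N$, write $a=r-N$ and $i'=l+N-i\geq1$. For a function $u$ on $\mathbb N$, set
\[
\EE_iu(r):=\sum_{s=0}^a\pi_i^r(s)u(s),\qquad
\pi_i^r(s):=\binom as\frac{\rise is\,\rise{(i')}{a-s}}{\rise{(l+N)}{a}}.
\]
\end{nota}

By (\ref{eqn:vandermonde}), $\pi_i^r$ is a probability distribution; it is that of P\'olya's urn. Rewriting it as
\[
\pi_i^r(s)=\binom{s+i-1}{i-1}\binom{a-s+i'-1}{i'-1}\Big/\binom{a+i+i'-1}{i+i'-1}
\]
shows that there is a constant $K\geq1$, depending only on $l$ and $N$, such that
\begin{equation}\label{eqn:density}
\pi_i^r(s)\leq K/(r+1).
\end{equation}

\begin{prop}\label{prop:recursion}
There is a constant $C$ such that, for every $n$-presented module $M$, the following holds for $r\geq N$:
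\[
f_l(M)\leq(1-p)\,\EE_lf_l(M)+p\,g+C\sum_{j=0}^{N-1}\EE_{l+1}f_{l+1}(M^{I^{\odot j}}).
\]
Here $g=\EE_{l-1}f_{l-1}(M^J)$ if $l\geq2$, and $g(r)=\sum_{s=0}^r\dim M^J(s)/s!$ if $l=1$.
\end{prop}

\begin{proof}
Let $B$ be the set of the $l+N$ letters of $Q_l^N$, with $Z\subset B$ as in Section \ref{sect:marked}, and let $a=r-N$. For $B'\subseteq B$ and a $B'$-marked module $X$, set
\[
\Phi_{B'}(X):=\sum_{s=0}^a\binom as\rise{(|B|-|B'|)}{a-s}\dim\big(M\otimes_\C X\ext{s}_{B'}\big).
\]
By right exactness of $M\otimes_\C-$ and Lemma \ref{lem:marked} (1), $\Phi_{B'}$ is subadditive on short exact sequences of $B'$-marked modules. By Lemma \ref{lem:marked} (4) and (\ref{eqn:vandermonde}), one has $\Phi_{B'}(X)\leq\Phi_{B''}(X)$ for $B''\subseteq B'$. Finally, (\ref{eqn:transitive}) gives
\[
\dim(M\otimes_\C Q_l^r)=\Phi_B(Q_l^N).
\]

Take the letter $z$ of Proposition \ref{prop:T} to be an element of $Z$, and the other $N$ letters to be $B\setminus Z$. Sending $Z\setminus\{z\}$ to a basis of an abelian Lie algebra defines $L(B)\to\kk^{l-1}\times\mathfrak n$. This induces a surjection of $B$-marked modules
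\[
Q_l^N\twoheadrightarrow I^{\odot(l-1)}\odot T.
\]

Filter the kernel by arity. Every slot contains a letter of $B$, so the part of arity $j$ is a sum of copies of $I^{\odot j}$ with a mark on every factor. There are $\rise lN-1$ copies for $j=l$, and on these we restrict the marking to $Z$. On each copy with $j>l$, we restrict it to $l+1$ marks lying on different factors.

On the quotient, restrict the marking to $Z\cup\{y\}$ and use the marked submodule $I^{\odot(l-1)}\odot J'$. On this submodule, restrict further to $Z\setminus\{z\}$. Filter the remaining quotient by arity, using Proposition \ref{prop:T} (2).

Thus $\Phi_B(Q_l^N)$ is bounded by the sum of the values of $\Phi$ on the following marked modules:
\begin{enumerate}
\item $\rise lN-1$ copies of $I^{\odot l}$, with one mark on each factor;
\item one copy of $J_{\leq n}\odot I^{\odot(l-1)}$, with one mark on each factor $I$;
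\item a number, independent of $M$ and $r$, of modules $I^{\odot j}\odot I^{\odot(l+1)}$ with $0\leq j\leq N-1$, with one mark on each of the last $l+1$ factors.
\end{enumerate}
By Lemma \ref{lem:marked} (2), the functor $\ext{s}$ sends these to $Q_l^s$, $J_{\leq n}\odot Q_{l-1}^s$ and $I^{\odot j}\odot Q_{l+1}^s$ respectively. Since $M$ is $n$-presented,
\[
M\otimes_\C(J_{\leq n}\odot Q_{l-1}^s)\cong M^J\otimes_\C Q_{l-1}^s.
\]
Dividing by $\rise lr=\rise lN\,\rise{(l+N)}a$ gives the result for $l\geq2$. For $l=1$, one has $M^J\otimes_\C Q_0^s=M^J(s)$, and one uses in addition that
\[
\binom as\frac{\rise{(N+1)}{a-s}}{\rise{(N+1)}{a}}=\frac1{s!}\cdot\frac{a(a-1)\cdots(a-s+1)}{(N+a)\cdots(N+a-s+1)}\leq\frac1{s!}.\qedhere
\]
\end{proof}

A non-negative function on $\mathbb N$ is called \emph{negligible} if it is $O(r^{-\epsilon})$ for some $\epsilon>0$.

\begin{lem}\label{lem:solve}
Let $f,h$ be non-negative functions on $\mathbb N$ and let $q\geq0$.
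\begin{enumerate}
\item If $h$ is negligible (respectively $O((\log r)^q)$), then so is $\EE_ih$.
\item Suppose that $f\leq(1-p)\EE_lf+p\,h$ for $r\geq N$. If $h$ is negligible, then so is $f$. In general,
\[
\limsup_{r\to\infty}\frac{f(r)}{(\log r)^q}\leq\limsup_{r\to\infty}\frac{h(r)}{(\log r)^q}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Set $\rho_\epsilon(r)=(r+1)^{-\epsilon}$. By (\ref{eqn:density}), $\EE_i\rho_{1/2}\leq2K\rho_{1/2}$. Jensen's inequality then gives
\[
\EE_i\rho_\epsilon\leq(2K)^{2\epsilon}\rho_\epsilon\qquad(0<\epsilon\leq1/2).
\]
Statement (1) follows, since $\pi_i^r$ is supported on $s\leq r$.

For (2), it suffices to show that a bound $h(r)\leq\eta(\log(r+2))^q+C_1\rho_\epsilon(r)$, with $\eta\geq0$, implies a bound of the same form for $f$, with the same $\eta$. Decrease $\epsilon$ so that $\epsilon\leq1/2$ and $(1-p)(2K)^{2\epsilon}\leq1-p/2$. Choose $C_2\geq2C_1$ such that
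\[
f(r)\leq\eta(\log(r+2))^q+C_2\rho_\epsilon(r)
\]
for $r<N$. This inequality then holds for all $r$ by induction, since $\EE_lf(r)$ involves only the values of $f$ at $s<r$, and $(1-p/2)C_2+pC_1\leq C_2$.
\end{proof}

\section{The growth theorem}\label{sect:growth}

We first deduce the upper bound from Section \ref{sect:recursion}. The lower bound follows by applying the upper bound to a cokernel.

\subsection{The upper bound}

\begin{prop}\label{prop:upper_fp}
Let $M$ be finitely presented, of level at most $k\geq0$.
\begin{enumerate}
\item For $l>k$, the function $f_l(M)$ is negligible.
\item For $1\leq l\leq k$, one has $f_l(M)(r)=O((\log r)^{k-l})$.
\item If $k\geq1$, then $\gamma_k(M)$ is finite and
\[
\limsup_{r\to\infty}\frac{f_1(M)(r)}{(\log r)^{k-1}}\leq\frac{\gamma_k(M)}{(k-1)!}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $M$ is $n$-presented. We argue by induction on $n$ and, for fixed $n$, by decreasing induction on $l$, treating all $M$ and $k$ together. For $l>n$ one has $f_l(M)=0$. This starts the second induction and also settles the case $n=0$.

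If $k\geq1$, then $M^{[k]}$ is $(n-1)$-presented, of level at most $0$. By (1) for this module, $\dim M^{[k]}(w)/w!=O(w^{-1-\epsilon})$. Hence $\gamma_k(M)$ is finite.

Now apply Proposition \ref{prop:recursion}. The modules $M^{I^{\odot j}}$ are $n$-presented, of level at most $k$. By the induction on $l$ and Lemma \ref{lem:solve} (1), the last term in the inequality is negligible if $l\geq k$, and is $O((\log r)^{k-l-1})$ if $l<k$. By Lemma \ref{lem:solve} (2), it therefore suffices to establish the asserted bounds for $g$ in place of $f_l(M)$.

If $k=0$, then $M^J=0$ by Lemma \ref{lem:J}, so $g=0$. Suppose that $k\geq1$. Then $M^J$ is $(n-1)$-presented, of level at most $k-1$, and $\gamma_{k-1}(M^J)=\gamma_k(M)$.

For $l\geq2$, the inductive hypothesis shows that $g=\EE_{l-1}f_{l-1}(M^J)$ is negligible if $l>k$, and is $O((\log r)^{k-l})$ otherwise. For $l=1$ and $k=1$, one has $g\leq\gamma_0(M^J)=\gamma_1(M)$. For $l=1$ and $k\geq2$, statement (3) for $M^J$ gives
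\[
\frac{\dim M^J(s)}{s!}\leq\Big(\frac{\gamma_k(M)}{(k-2)!}+o(1)\Big)\frac{(\log s)^{k-2}}{s}.
\]
Summing over $s\leq r$ gives the required bound for $g$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $M$ be finitely generated, of level at most $k$. If $k=0$, then $\dim M(m)/(m-1)!$ is negligible. If $k\geq1$, then $\gamma_k(M)$ is finite and $\dim M(m)\leq(\gamma_k(M)+o(1))\st mk$.
\end{cor}

\begin{proof}
Write $M$ as the colimit of a sequence of surjections between finitely presented modules $M_\alpha$. The finitely generated modules $M_\alpha^{[k+1]}$ have colimit zero and the transition maps are surjective, so $M_\alpha$ has level at most $k$ for large $\alpha$. For each $w$, $\dim M_\alpha^{[k]}(w)$ decreases to $\dim M^{[k]}(w)$. Thus, for $k\geq1$, $\gamma_k(M_\alpha)$ tends to $\gamma_k(M)$ by dominated convergence. Apply Proposition \ref{prop:upper_fp} to the $M_\alpha$.
\end{proof}

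\subsection{The lower bound}

\begin{lem}\label{lem:standard}
Let $E$ be a right module of finite total dimension, let $k\geq1$, and set $e=k!\sum_j\dim E(j)/j!$. Then $G=E\odot\LL^k$ is finitely generated, of level at most $k$. Moreover, $\gamma_k(G)\leq e$ and $\dim G(m)\sim e\st mk$.
\end{lem}

\begin{proof}
The last statement follows from $\dim G(m)=\sum_j\binom mj\dim E(j)\,k!\st{m-j}k$. For the others, filtering $E$ and using right exactness, we may assume that $E$ is concentrated in a single arity $j$. It is then a direct summand of a sum of copies of $I^{\odot j}$.

The module $I^{\odot j}\odot\LL^k$ is a quotient of $\LL^{j+k}$. A morphism from it to $E_w\odot\LL^{k'}$ is an element of $(E_w\odot\LL^{k'})(j+k)$ killed by each of the substitutions $x_i\mapsto[x_i,x']$, for $i\leq j$, where $x'$ is a new letter. Decompose such an element according to the set $S$ of letters lying in the factor $\LL^{k'}$.

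The $i$th substitution sends distinct summands to distinct summands, and it is injective on those with $i\in S$. Hence only subsets $S$ of the last $k$ letters occur. Since also $|S|\geq k'$, there are no non-zero morphisms for $k'>k$. For $k'=k$, the set $S$ consists of all of the last $k$ letters. This shows that the natural map
\[
\Hom(E,E_w)\otimes\kk\sym_k\to\Hom(E\odot\LL^k,E_w\odot\LL^k)
\]
is an isomorphism for $E=I^{\odot j}$, hence for every $E$ concentrated in arity $j$. As $\Hom(E,E_w)\cong E(w)^\sharp$, the result follows.
\end{proof}

\begin{thm}\label{thm:growth}
Let $M$ be a non-zero finitely generated right $\lie$-module, and let $k$ be the largest integer such that $M^{[k]}\neq0$. If $k=0$, then $\dim M(m)/(m-1)!$ is negligible. If $k\geq1$, then $0<\gamma_k(M)<\infty$ and
\[
\dim M(m)\sim\gamma_k(M)\st mk.
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:upper}, it remains to prove the lower bound for $k\geq1$. Fix $w_0$, and set $\gamma'=\sum_{w\leq w_0}\dim M^{[k]}(w)/w!$. Choosing a basis of $\Hom(M,E_w\odot\LL^k)$ for each $w\leq w_0$ gives a morphism
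\[
\theta:M\to G=E\odot\LL^k,
\]
where $E$ is a finite sum of modules $E_w$. For $w\leq w_0$, every morphism $M\to E_w\odot\LL^k$ factors through $\theta$. Dually, $\theta^{[k]}$ is injective in these arities.

By Lemma \ref{lem:standard} and right exactness, the cokernel $G'$ of $\theta$ is finitely generated, of level at most $k$, and $\gamma_k(G')\leq e-\gamma'$. Applying Corollary \ref{cor:upper} to $G'$ gives
\[
\dim M(m)\geq\dim G(m)-\dim G'(m)\geq(\gamma'-o(1))\st mk.
\]
Now let $w_0$ tend to infinity.
\end{proof}

For a partition $\nu$ of $k\geq1$, let $\schur_\nu\LL$ be the corresponding direct summand of $\LL^k$. The theorem shows that a single non-trivial relation removes almost all of this module.

\begin{cor}
If $R\subseteq\schur_\nu\LL$ is a non-zero submodule, then $\dim R(m)\sim\dim\schur_\nu\LL(m)$.
\end{cor}

\begin{proof}
One has $\Hom(\LL^k,I^{\odot j}\odot\LL^k)=0$ for $j>0$, and $\Hom(\LL^k,\LL^k)=\kk\sym_k$. Hence every non-zero morphism $\schur_\nu\LL\to I^{\odot j}\odot\LL^k$ is injective. By Lemma \ref{lem:division} (3), the quotient by $R$ has level at most $k-1$. Apply Corollary \ref{cor:upper}.
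\end{proof}

\part{Application to Lie algebra homology}\label{part:two}

\section{The reciprocity between $H_0$ and $H_1$}\label{sect:reciprocity}

The aim of this section is to show that one finitely presented module has both of the following properties: its values are the groups $\HH_0(-,n)$, and it corepresents $H_1$ in weight $n$.

\begin{defn}
For $n\geq1$, let $C_n$ be the cokernel of the $\sym_n$-equivariant morphism of right modules
\[
d:\LL^n\to\bigoplus_{i=1}^n\LL^{n-1},\qquad
a_1\otimes\cdots\otimes a_n\mapsto\Big(a_i\cdot\bigotimes_{j\neq i}a_j\Big)_i,
\]
where the dot denotes the diagonal adjoint action. For a partition $\mu$ of $n$, set $C_\mu:=\Hom_{\sym_n}(S^\mu,C_n)$.
\end{defn}

The module $C_\mu$ is a direct summand of $C_n$, hence is finitely presented.

\begin{prop}\label{prop:H0}
There is an isomorphism of $\sym_n$-modules $\HH_0(m,n)\cong C_n(m-1)$. In particular, $h_0(m,\mu)=\dim C_\mu(m-1)$.
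\end{prop}

\begin{proof}
Write the set of $m$ letters as $S\amalg\{z\}$. The part of $L(S\amalg\{z\})$ of degree one in $z$ is the free $U(S)$-module on $z$. Hence the part of $L(S\amalg\{z\})^{\otimes n}$ of degree one in $z$ is
\[
\bigoplus_{i=1}^nU(S)z\otimes L(S)^{\otimes(\n\setminus\{i\})}.
\]
Its $L(S)$-coinvariants are $\bigoplus_iL(S)^{\otimes(\n\setminus\{i\})}$, with $[a,z]\otimes b$ identified with $-z\otimes(a\cdot b)$.

To obtain the coinvariants for the whole Lie algebra, one must also divide by the elements $z\cdot(a_1\otimes\cdots\otimes a_n)$ with $a_i\in L(S)$. Under the above identification, such an element is $d(a_1\otimes\cdots\otimes a_n)$. Pass to multilinear parts.
\end{proof}

For a right module $G$, write $G(W)$ for its Schur functor. The free Lie algebra $L(W)$ acts on $G(W)$ through its inner derivations, compatibly with $\odot$. Since $L(W)$ is free, $H_*(L(W);G(W))$ is the homology of the action map $W\otimes G(W)\to G(W)$. We write $[F:\schur_\mu W]$ for the multiplicity of $\schur_\mu W$ in a Schur functor $F$ of $W$.

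\begin{prop}\label{prop:H1}
For any right module $G$, one has $\dim\Hom(C_\mu,G)=[H_1(L(W);G(W)):\schur_\mu W]$.
\end{prop}

\begin{proof}
By the Yoneda lemma, $\Hom(d,G)$ is the map $\bigoplus_iG(\n\setminus\{i\})\to G(\n)$ given on the $i$th summand by the sum, over $j\neq i$, of the substitutions $x_j\mapsto[x_i,x_j]$. This is the multilinear part of the action map in weight $n$, and its kernel is $\Hom(C_n,G)$. Take isotypic components.
\end{proof}

\begin{thm}\label{thm:homology}
Let $\mu$ be a partition of $n\geq3$, and let $\kappa=\kappa(\mu)$ be as in Theorem \ref{THM:homology}. Then $\kappa\geq1$, the series
\begin{equation}\label{eqn:gamma_mu}
\gamma(\mu):=\sum_{w\geq0}\frac1{w!}\Big[H_1\big(L(W);E_w(W)\otimes L(W)^{\otimes\kappa}\big):\schur_\mu W\Big]
\end{equation}
converges to a positive number, and $h_0(m,\mu)\sim\gamma(\mu)\st{m-1}\kappa$.
\end{thm}

\begin{proof}
The action of $L(W)$ on $I(W)=W$ is trivial. Hence Proposition \ref{prop:H1} gives
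\[
\dim\Hom(C_\mu,I^{\odot j}\odot\LL^k)=\big[W^{\otimes j}\otimes H_1(L(W);L(W)^{\otimes k}):\schur_\mu W\big].
\]
By Pieri's rule, this is non-zero for some $j$ if and only if $H_1(L(W);L(W)^{\otimes k})$ contains some $\schur_\nu W$ with $\nu\subseteq\mu$. By Lemma \ref{lem:division} (3), the level of $C_\mu$ is thus $\kappa$. Proposition \ref{prop:H1} also shows that $\gamma_\kappa(C_\mu)=\gamma(\mu)$.

Antisymmetry and the Jacobi identity show that $H_1(L(W);L(W))$ contains $S^2W$ and $\Lambda^3W$. As $n\geq3$, the partition $\mu$ contains $(2)$ or $(1^3)$, so $\kappa\geq1$. The result follows from Theorem \ref{thm:growth} and Proposition \ref{prop:H0}.
\end{proof}

\begin{rem}
A multilinear class of weight $n$ in $H_1(L(W);L(W)^{\otimes k})$ defines a morphism $C_n\to\LL^k$. Dually, it converts an arbitrary $k$-linear form in $m-1$ letters into an invariant $n$-linear form in $m$ letters. The theorem says that this construction, extended to the coefficients $E_w$, accounts for the leading term of every isotypic component.
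\end{rem}

\section{The exponent $\kappa(\mu)$}\label{sect:exponent}

This section gives general bounds for $\kappa(\mu)$ and treats its two largest values.

\begin{prop}\label{prop:bounds}
For a partition $\mu$ of $n$,
\[
\mu_1+\mu_3+\mu_5+\cdots-1\leq\kappa(\mu)\leq n-1.
\]
In particular, $\kappa(\mu)\geq n/2-1$. One has $\kappa(\mu)=n-1$ if and only if $\mu=(n)$.
\end{prop}

\begin{proof}
Write $L=L(W)$. The group $H_1(L;L^{\otimes k})$ is zero in weights at most $k$. In weight $k+1$, a cycle is an element of $W\otimes W^{\otimes k}$ that is symmetric in the first factor and each of the others, so the homology is $S^{k+1}W$. This gives the upper bound and the case of equality.

For the lower bound, we use Connes' operator for the tensor algebra $U$ on $W$ (see \cite[\S3.1]{Lo}). This is the cyclic derivative $H_0(L;U)\to H_1(L;U)$, which is injective in positive weight. Decompose $U\cong\bigoplus_qS^qL$ as an $L$-module. For $a\in L$, the cyclic derivative of $a^q$ lies in $W\otimes(U\cdot a^{q-1})$, for the adjoint action. Hence there are injections $H_0(L;S^qL)\hookrightarrow H_1(L;S^{q-1}L)$ for $q\geq1$.

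Let $\nu\subseteq\mu$ be obtained by removing one box from each column of even length, and write the column lengths of $\nu$ as $2j_1+1,2j_2+1,\ldots$. Then $q:=\sum_c(j_c+1)$ is equal to $\mu_1+\mu_3+\cdots$. It suffices to show that $H_0(L;S^qL)$ contains $\schur_\nu W$.

This space surjects onto the dual of the space of invariant polynomials of degree $q$ on the two-step nilpotent quotient $W\oplus\Lambda^2W$ of $L$. Choose a basis $(e_i)$ of $W$, and let $\psi_j(v,\omega)$ be the coefficient of $e_1\wedge\cdots\wedge e_{2j+1}$ in $v\wedge\omega^j$. This polynomial has degree $j+1$, and it is invariant under $\omega\mapsto\omega+u\wedge v$. The product $\prod_c\psi_{j_c}$ is a non-zero lowest weight vector of weight $-\nu$, so it generates the dual of $\schur_\nu W$.
\end{proof}

To go further, we use Powell's calculation \cite[Theorem 3.3]{P_two}: for $k\geq2$, the part of weight $k+2$ of $H_1(L(W);L(W)^{\otimes k})$ is $\Lambda^{k+2}W\oplus\schur_{(k,1,1)}W$ as a functor of $W$.

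\begin{cor}\label{cor:two_terms}
Let $n\geq4$ and let $\mu$ be a partition of $n$.
\begin{enumerate}
\item If $\mu=(n)$, then $h_0(m,\mu)=\st{m-1}{n-1}$.
\item If $\mu$ is one of $(n-1,1)$, $(n-2,1,1)$, $(1^n)$, then $h_0(m,\mu)\sim\st{m-1}{n-2}$.
\item Otherwise, $h_0(m,\mu)=O\big(\st{m-1}{n-3}\big)$.
\end{enumerate}
Consequently, $\dim\HH_0(m,n)=\st{m-1}{n-1}+\big(\binom n2+1+o(1)\big)\st{m-1}{n-2}$.
\end{cor}

\begin{proof}
The first statement is known \cite{GH}. Here it follows because $d$ vanishes on symmetric tensors, so that $C_{(n)}\cong\schur_{(n-1)}\LL$.

Suppose that $\mu\neq(n)$, so that $\kappa(\mu)\leq n-2$. In weights at most $n$, the functor $H_1(L(W);L(W)^{\otimes(n-2)})$ is
\[
S^{n-1}W\oplus\Lambda^nW\oplus\schur_{(n-2,1,1)}W.
\]
Hence $\kappa(\mu)=n-2$ precisely for the partitions in (2), and this proves (3).

For these three partitions, consider the series (\ref{eqn:gamma_mu}). The term $w=0$ is $1$ for $(1^n)$ and $(n-2,1,1)$, and $0$ for $(n-1,1)$. As $E_1=I$, the term $w=1$ is $[W\otimes S^{n-1}W:\schur_\mu W]$, which is $1$ for $(n-1,1)$ and $0$ for the other two.

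For $w\geq2$, the chains of weight $n$ are $W\otimes(E_w(1)\otimes W)\otimes W^{\otimes(n-2)}$. The substitution $E_w(1)\to E_w(2)$ is injective, being dual to the surjective bracket $\C(w,2)\to\C(w,1)$. A cycle is therefore symmetric in the first copy of $W$ and each of the others, so only $S^nW$ occurs. Thus $\gamma(\mu)=1$ in all three cases.

The final statement follows, since $(n-1)+\binom{n-1}2+1=\binom n2+1$.
\end{proof}

\begin{exam}
The values of $\kappa$ for $n=3$ and $n=4$ are:
\[
\begin{array}{c|ccc|ccccc}
\mu&(3)&(2,1)&(1^3)&(4)&(3,1)&(2,2)&(2,1,1)&(1^4)\\\hline
\kappa(\mu)&2&1&1&3&2&1&2&2
\end{array}
\]
For instance, $h_0(m,(2,2))$ is asymptotic to a positive multiple of $(m-2)!$. By (\ref{eqn:euler}), $h_1(m,(2,2))$ is asymptotic to $\frac13(m-2)!(\log m)^3$.
\end{exam}

\end{document}
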